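\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\IC}{\mathsf{IC}}
\newcommand{\bprt}{\overline{\mathsf{prt}}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\calI}{\mathcal{I}}

\title{Lower bounds on information complexity\\ via merging rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kerenidis, Laplante, Lerays, Roland and Xiao that internal information complexity is bounded below in terms of the relaxed partition bound.

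The proof works directly with weighted rectangles. A protocol that reveals little information gives a solution of the linear program in which each row and each column meets little weight, although the total weight may be huge. We then keep a sparse random sample of the rectangles and merge those with equal labels. A union bound shows that this gives a solution of small total weight.

The argument also improves the dependence on the added error $\delta$ from $\delta^2$ to $\delta$, which is optimal up to a constant factor, and it recovers the original zero-communication compression lemma.
\end{abstract}

\section{Introduction}

The information complexity of a function measures how much two players have to learn about each other's inputs in order to compute it. It characterizes amortized communication \cite{BR14,Bra15}, so a communication lower bound that also holds for information comes with a direct sum theorem.

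Most communication lower bounds are proved by counting rectangles. Such arguments do not obviously apply to information, because a protocol can reveal very little and still have an enormous number of transcripts. Braverman and Weinstein \cite{BW12} overcame this obstacle for discrepancy. Kerenidis, Laplante, Lerays, Roland and Xiao \cite{KLLRX} then did so for their \emph{relaxed partition bound} $\bprt$, a variant of the partition bound of Jain and Klauck \cite{JK10} that subsumes the discrepancy, $\gamma_2$, corruption and smooth rectangle bounds. Their theorem gives, for instance, information lower bounds for Gap Hamming Distance and for the Vector in Subspace Problem.

\subsection{Our results}

We give a simpler proof of their theorem, in a sharper form.

\begin{theorem}\label{thm:main}
For every (possibly partial) function $f$ with values in $\calZ$, every input distribution $\mu$, every $\eps\ge0$ and every $\delta\in(0,\frac12]$,
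\begin{equation}\label{eq:main}
\bprt^\mu_{\eps+3\delta}(f)\;\le\;\frac{|\calZ|}{\delta}\cdot 2^{2\,\IC_\mu(f,\eps)/\delta}.
\end{equation}
In particular,
\begin{equation}\label{eq:kllrx}
\IC_\mu(f,\eps)\;\ge\;\delta^2\left(\log\bprt^\mu_{\eps+3\delta}(f)-\log|\calZ|\right)-\delta .
\end{equation}
\end{theorem}

Inequality \eqref{eq:kllrx} is the main theorem of \cite{KLLRX}, with its universal constant $C$ equal to $1$.

\paragraph{Technique.}
The relaxed partition bound asks for weighted rectangles of small total weight. Internal information naturally controls a different quantity, which we call the \emph{load}: the largest weight that meets a single row or column. Roughly, a player who knows her own input regards only $K=2^{O(\IC)}$ rectangles as plausible. Our first step makes this precise by truncating the rectangles of the protocol.

Our second step turns small load into small total weight, and involves neither protocols nor information. Keep each rectangle with probability $\lambda$ times its weight, and replace the kept rectangles of each label by the smallest rectangle containing them all. A point can end up covered in two ways. It lies in a kept rectangle with probability about $\lambda$. Its row and its column meet two different kept rectangles with probability at most $(\lambda K)^2$. For $\lambda=\delta/K^2$ the second probability is at most $\delta\lambda$, so rescaling by about $1/\lambda$ gives the solution we want.

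In \cite{KLLRX}, the players instead try to agree on a \emph{transcript} without communicating. They repeat a sampling experiment until Alice is likely to hold a candidate, she selects her first one, and Bob looks for it using a guessed hash value. The analysis treats inputs of large divergence, empty candidate lists and hash collisions, and then compares distributions conditioned on not aborting. The linear program only needs agreement on a \emph{label}, and once we stop trying to select a transcript, all of these steps can be dropped.

\paragraph{Applications.}
The consequences drawn in \cite{KLLRX} follow from \eqref{eq:kllrx} as before. In Section~\ref{sec:app}, which is not needed for Theorem~\ref{thm:main}, we derive their compression lemma with better parameters and show that the linear dependence on $\delta$ is best possible.

\subsection{Related work}

The closest work is \cite{KLLRX}, which contains the only earlier proof of the full theorem that we know of. We keep one of its ingredients: the pair of threshold tests in \eqref{eq:rect} comes from the sampling experiment of \cite{Bra15,BW12}. Our random sample of rectangles plays the thinning role that the guessed hash value plays in \cite{KLLRX}. Jain and Yao \cite{JY12} reuse the protocol of \cite{KLLRX} to prove a direct product theorem.

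Different arguments are known for weaker statements. Chakrabarti, Kondapally and Wang \cite{CKW12} treat the smooth rectangle bound under product distributions. Prabhakaran and Prabhakaran \cite{PP16} slice a protocol into weighted rectangles and discard part of the weight, an idea that our first step shares. They obtain a linear dependence on $\delta$, but for \emph{external} information and with an additive loss of $\delta\log\log(|\calX||\calY|)+3$. As they note, this does not imply the theorem for internal information.

Finally, Fact~\ref{fact:tail} is a form of the classical substate theorem \cite{JRS07}. Sason and Verd\'u \cite{SV16} prove it with the best constant, by the same termwise comparison.

\section{Preliminaries}

\subsection{Notation and information theory facts}

The sets $\calX,\calY,\calZ$ are finite, $\log$ is in base $2$, and $t_+=\max(t,0)$. A \emph{rectangle} is a set $R=A\times B\subseteq\calX\times\calY$. A nonempty rectangle \emph{meets row $x$} if $x\in A$, and \emph{meets column $y$} if $y\in B$. The relative entropy of two distributions is $D(P\|Q)=\sum_u P(u)\log\frac{P(u)}{Q(u)}$.

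\begin{fact}\label{fact:tail}
For all distributions $P,Q$ and all $K>1$, \ $\sum_u\big(P(u)-KQ(u)\big)_+\le D(P\|Q)/\log K$.
\end{fact}

\begin{proof}
We may assume that $P$ vanishes wherever $Q$ does, since otherwise the right side is infinite. For $p\ge0$ and $q>0$,
\[
p\ln\frac pq-p+q=\int_q^p\ln\frac tq\,dt\;\ge\;(p-Kq)_+\ln K,
\]
because the integral is never negative and the integrand is at least $\ln K$ for $t\ge Kq$. Take $p=P(u)$, $q=Q(u)$ and sum over the support of $Q$. The left side sums to $D(P\|Q)\ln2$.
\end{proof}

\subsection{Information complexity}

Fix $f:\calI\to\calZ$ with $\calI\subseteq\calX\times\calY$, and a distribution $\mu$ on $\calX\times\calY$. The set of correct outputs is $F(x,y)=\{f(x,y)\}$ for $(x,y)\in\calI$, and $F(x,y)=\calZ$ otherwise. Protocols may use public and private coins. As in \cite{KLLRX}, a transcript $u$ includes the public coins and determines the output $z(u)$. We write $\pi(x,y)$ for the output of $\pi$ on $(x,y)$.

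\begin{definition}
Let $\Pi$ be the transcript of $\pi$ on $(X,Y)\sim\mu$. The information cost of $\pi$ is $\IC_\mu(\pi)=I(X;\Pi\mid Y)+I(Y;\Pi\mid X)$. The information complexity $\IC_\mu(f,\eps)$ is the infimum of $\IC_\mu(\pi)$ over protocols with $\Pr[\pi(X,Y)\in F(X,Y)]\ge1-\eps$.
\end{definition}

Let $P_{xy}$ be the distribution of the transcript on input $(x,y)$. Put $P_x=\sum_y\mu(y|x)P_{xy}$ and $P_y=\sum_x\mu(x|y)P_{xy}$, where a conditional distribution given an input of probability zero is chosen arbitrarily. Writing mutual information as expected relative entropy,
\begin{equation}\label{eq:ic}
\IC_\mu(\pi)=\Exp_{(x,y)\sim\mu}\big[D(P_{xy}\|P_y)+D(P_{xy}\|P_x)\big].
\end{equation}

\section{Packings and the relaxed partition bound}

\subsection{Relaxed partition bound}

\begin{definition}
Give a weight $w_{R,z}\ge0$ to each nonempty rectangle $R$ and label $z\in\calZ$, and write $w(x,y,z)=\sum_{R\ni(x,y)}w_{R,z}$. We call $w$ a \emph{packing} if
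\[
\sum_z w(x,y,z)\le1\qquad\text{for all }(x,y)\in\calX\times\calY .
\]
Its \emph{size} is $\sum_{R,z}w_{R,z}$, and its \emph{value} is $\val(w)=\Exp_{(x,y)\sim\mu}\sum_{z\in F(x,y)}w(x,y,z)$. The relaxed partition bound $\bprt^\mu_\eps(f)$ is the least size of a packing of value at least $1-\eps$.
\end{definition}

This is the linear program of \cite{KLLRX}, written in the variables $w_{R,z}=p_{R,z}/\eta$. We need one more parameter.

\begin{definition}
A packing has \emph{load} at most $K$ if, for each row and each column, the pairs $(R,z)$ such that $R$ meets it have total weight at most $K$.
\end{definition}

\subsection{Truncation and merging lemmas}

The first lemma says that small information gives small load, and the second that small load gives small size. Both are proved in Section~\ref{sec:proofs}.

\begin{lemma}[Truncation]\label{lem:trunc}
For every protocol $\pi$ and every $K>1$, there is a packing $w$ of load at most $K$ such that $w(x,y,z)\le\Pr[\pi(x,y)=z]$ for all $x,y,z$, and
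\[
\Exp_{(x,y)\sim\mu}\sum_z\big(\Pr[\pi(x,y)=z]-w(x,y,z)\big)\;\le\;\frac{\IC_\mu(\pi)}{\log K}.
\]
\end{lemma}

\begin{lemma}[Merging]\label{lem:merge}
Let $K\ge1$ and $\delta\in(0,\frac12]$. For every packing $w$ of load at most $K$, there is a packing $w'$ of size at most $|\calZ|K^2/\delta$ such that $w'(x,y,z)\ge(1-2\delta)\,w(x,y,z)$ for all $x,y,z$.
\end{lemma}

\subsection{From information cost to the relaxed partition bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $I>\IC_\mu(f,\eps)$, and take a protocol with error at most $\eps$ and information cost at most $I$. With $K=2^{I/\delta}$, Lemma~\ref{lem:trunc} gives a packing of load at most $K$ and value at least $1-\eps-\delta$. Lemma~\ref{lem:merge} turns it into a packing of size at most $|\calZ|\,2^{2I/\delta}/\delta$ and value at least $(1-2\delta)(1-\eps-\delta)\ge1-\eps-3\delta$. Letting $I$ decrease to $\IC_\mu(f,\eps)$ proves \eqref{eq:main}. Since $\delta\le\frac12$, it follows that
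\[
\log\bprt^\mu_{\eps+3\delta}(f)-\log|\calZ|\;\le\;\frac{2\,\IC_\mu(f,\eps)}{\delta}+\log\frac1\delta\;\le\;\frac{\IC_\mu(f,\eps)}{\delta^2}+\frac1\delta ,
\]
which is \eqref{eq:kllrx}.
\end{proof}

\section{The two constructions}\label{sec:proofs}

\subsection{Truncating a protocol}

\begin{proof}[Proof of Lemma~\ref{lem:trunc}]
We may assume that $\pi$ has no public coins, so that its set of transcripts is countable. Indeed, output probabilities and information cost are averages over the public coins, and an average of packings of load at most $K$ is again one.

We have $P_{xy}(u)=a_x(u)b_y(u)$, where $a_x(u)\in[0,1]$ is the product of the probabilities of Alice's messages along $u$, and $b_y(u)\in[0,1]$ is the same product for Bob. Set $\bar b_x=\sum_y\mu(y|x)b_y$ and $\bar a_y=\sum_x\mu(x|y)a_x$, so that $P_x=a_x\bar b_x$ and $P_y=\bar a_yb_y$. For a transcript $u$ and $(\alpha,\beta)\in[0,1]^2$, define
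\begin{equation}\label{eq:rect}
R(u,\alpha,\beta)=\big\{x:\ \alpha\le a_x(u),\ \beta\le K\bar b_x(u)\big\}\times\big\{y:\ \alpha\le K\bar a_y(u),\ \beta\le b_y(u)\big\},
\end{equation}
and for nonempty $R$ let
\[
w_{R,z}=\sum_{u:\,z(u)=z}\operatorname{area}\{(\alpha,\beta):R(u,\alpha,\beta)=R\}.
\]

\emph{Load.} The pairs $(\alpha,\beta)$ for which $R(u,\alpha,\beta)$ meets row $x$ have area at most $a_x(u)\cdot K\bar b_x(u)=KP_x(u)$, and this sums to $K$ over $u$. Columns are symmetric.

\emph{Weight at a point.} The pairs $(\alpha,\beta)$ for which $R(u,\alpha,\beta)$ contains $(x,y)$ have area
\[
m_{xy}(u)=\min\{a_x(u),K\bar a_y(u)\}\cdot\min\{b_y(u),K\bar b_x(u)\}\;\le\;P_{xy}(u).
\]
Hence $w(x,y,z)=\sum_{u:\,z(u)=z}m_{xy}(u)\le\Pr[\pi(x,y)=z]$. In particular, $w$ is a packing.

\emph{Lost weight.} Truncating the two factors of $P_{xy}=a_xb_y$ one at a time gives, for every $u$,
\[
P_{xy}-m_{xy}\;\le\;(a_x-K\bar a_y)_+\,b_y+a_x\,(b_y-K\bar b_x)_+\;=\;(P_{xy}-KP_y)_++(P_{xy}-KP_x)_+ .
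\]
Sum over $u$ using Fact~\ref{fact:tail}, and average over $\mu$ using \eqref{eq:ic}.
\end{proof}

\subsection{Merging rectangles}

\begin{proof}[Proof of Lemma~\ref{lem:merge}]
Let $\lambda=\delta/K^2$. Keep each pair $(R,z)$ independently with probability $\lambda w_{R,z}$; this is at most $1$ because $w_{R,z}\le1$ in a packing. For each label $z$, let $S_z$ be the smallest rectangle containing all kept rectangles with that label (empty if there are none). For nonempty $S$, set
\[
w'_{S,z}=\frac{\Pr[S_z=S]}{(1+\delta)\lambda},\qquad\text{so that}\qquad w'(x,y,z)=\frac{\Pr[(x,y)\in S_z]}{(1+\delta)\lambda}.
\]
The size of $w'$ is at most $|\calZ|/\lambda=|\calZ|K^2/\delta$.

\emph{Upper bound.} If $(x,y)\in S_z$, then some kept $(R,z)$ meets row $x$ and some kept $(R',z)$ meets column $y$. Either $R=R'$, and this rectangle contains $(x,y)$, or the two pairs are distinct and were kept independently. By the union bound,
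\begin{equation}\label{eq:upper}
\begin{split}
\sum_z\Pr[(x,y)\in S_z]&\le\lambda\sum_z w(x,y,z)+\lambda^2\sum_z\ \sum_{R\text{ meets row }x}\ \sum_{R'\text{ meets column }y}w_{R,z}\,w_{R',z}\\
&\le\lambda+\lambda^2K^2=(1+\delta)\lambda .
\end{split}
\end{equation}
So $w'$ is a packing.

\emph{Lower bound.} Let $t=\lambda w(x,y,z)$, and note that $t\le\delta$. The point $(x,y)$ lies in $S_z$ whenever some $(R,z)$ with $R\ni(x,y)$ is kept. Therefore
\[
\Pr[(x,y)\in S_z]\;\ge\;1-\prod_{R\ni(x,y)}(1-\lambda w_{R,z})\;\ge\;1-e^{-t}\;\ge\;(1-t)\,t\;\ge\;(1-\delta)\lambda\,w(x,y,z).
\]
Dividing by $(1+\delta)\lambda$ and using $\frac{1-\delta}{1+\delta}\ge1-2\delta$ completes the proof.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Compression to zero communication}

In a zero-communication protocol the players share random coins, and each one either names an element of $\calZ$ or aborts. The result is $z$ if both name $z$, and $\bot$ otherwise. The compression lemma of \cite{KLLRX} is the following statement with $\lambda\ge2^{-O(\IC_\mu(\pi)/\delta^2+1/\delta)}$.

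\begin{corollary}
Let $\pi$ be a protocol, $(X,Y)\sim\mu$, $\delta\in(0,1)$ and $\lambda=\frac{\delta}{12}\,2^{-6\,\IC_\mu(\pi)/\delta}$. There is a zero-communication protocol $\pi'$ such that:
\begin{enumerate}
\item $\Pr[\pi'(x,y)\ne\bot]\le(1+\delta)\lambda$ for all $(x,y)$;
\item $\Pr[\pi'(X,Y)\ne\bot]\ge(1-\delta)\lambda$;
\item conditioned on $\pi'(X,Y)\neq\bot$, the triple $(X,Y,\pi'(X,Y))$ is within statistical distance $\delta$ of $(X,Y,\pi(X,Y))$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\gamma=\delta/3$ and $K=2^{1+\IC_\mu(\pi)/\gamma}$, so that $\lambda=\gamma/K^2$ and $2\lambda K\le\gamma$. Take $w$ from Lemma~\ref{lem:trunc}. The measure $\nu(x,y,z)=\mu(x,y)w(x,y,z)$ has mass at least $1-\gamma$, and is pointwise at most the law of $(X,Y,\pi(X,Y))$.

The players use their shared coins to keep each $(R,z)$ independently with probability $\lambda w_{R,z}$. Alice names the label of any kept rectangle that meets her row, and aborts if there is none. Bob does the same with his column. The result can be $z$ only if $(x,y)\in S_z$, so \eqref{eq:upper} gives $\Pr[\pi'(x,y)\ne\bot]\le(1+\gamma)\lambda$. This proves item~1.

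The result is $z$ whenever a kept $(R,z)$ contains $(x,y)$ and no other kept pair meets row $x$ or column $y$. These events are disjoint for different $R$, so
\[
\Pr[\pi'(x,y)=z]\;\ge\;\lambda w(x,y,z)(1-2\lambda K)\;\ge\;(1-\gamma)\lambda\,w(x,y,z).
\]
Summing over $z$ and averaging over $\mu$ proves item~2. Dividing by $\Pr[\pi'(X,Y)\ne\bot]\le(1+\gamma)\lambda$ shows that the conditional law in item~3 is pointwise at least $(1-2\gamma)\nu$. The two laws therefore share mass at least $1-3\gamma=1-\delta$.
\end{proof}

\subsection{Optimality of the dependence on $\delta$}

Taking logarithms in \eqref{eq:main} bounds $\IC_\mu(f,\eps)$ below by $\frac\delta2\log\bprt^\mu_{\eps+3\delta}(f)$, up to an additive term that depends only on $\delta$ and $|\calZ|$. In a bound of this form valid for all $\eps$, the coefficient cannot exceed $32\delta$ when $\delta\le\frac1{16}$.

To see this, let $\calX=\calY=\{0,1\}^n\cup\{\star\}$. Let $f$ be the inner product modulo $2$ on pairs of strings, and $0$ elsewhere. Under $\mu$, the input is a uniform pair of strings with probability $16\delta$, and is $(\star,\star)$ otherwise. The players can announce whether they hold $\star$, which reveals nothing under $\mu$. If neither does, Alice sends $x$ and Bob sends the answer. Thus $\IC_\mu(f,\delta)\le16\delta(n+1)$.

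On the other hand, take a packing of value at least $1-4\delta$. On a uniform pair of strings, its average weight is at least $\frac34$ on the correct label and at most $\frac14$ on the wrong one. By Lindsey's lemma (see \cite{KN97}), $\big|\sum_{(x,y)\in R}(-1)^{\langle x,y\rangle}\big|\le2^{3n/2}$ for every rectangle $R$ of strings, so each unit of weight contributes at most $2^{-n/2}$ to the difference. Hence $\log\bprt^\mu_{4\delta}(f)\ge n/2-1$, and the claim follows by letting $n$ grow.

\section{Conclusions and open problems}

The theorem of Kerenidis et al.\ splits into two elementary statements: internal information bounds the load of a packing, and the load bounds the size up to a square and a factor $|\calZ|/\delta$. Neither lemma mentions $f$, so the proof applies to relations without change.

Both steps lose an amount of weight that varies from one input to another. The argument therefore does not reach the partition bound of \cite{JK10}, where every input must receive weight exactly $1$. We have also not determined whether the square in Lemma~\ref{lem:merge} is necessary.

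\end{document}
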